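\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\tS}{\tilde{S}}
\newcommand{\Offline}{\textsf{Offline}}
\newcommand{\Auction}{\textsf{Streaming-Auction}}

\title{A Short Proof for Streaming Submodular\\ Function Maximization over $p$-Matchoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chekuri, Gupta and Quanrud showed that one pass and
  $O(k\log k/\eps^2)$ space suffice to maximize a nonnegative
  submodular function over a $p$-matchoid of rank $k$ to within a
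  factor $(1-\eps)/(4p+1/\gamma_p)$, where $\gamma_p$ is the ratio of
  any offline algorithm for the problem. We give a short,
  self-contained proof of this theorem. It uses no exchange graph, no
  random sampling and no estimate of the optimum. It also proves more:
  the space is $O(k/\eps)$, and the algorithm is deterministic
  whenever the offline algorithm is.
\end{abstract}

\section{Introduction}

A set function $f:2^{\N}\to\mathbb{R}$ is \emph{submodular} if
$f(A)+f(A')\ge f(A\cup A')+f(A\cap A')$ for all $A,A'\subseteq\N$.
Equivalently, the \emph{marginal value} $f_A(e)=f(A+e)-f(A)$ of an
element $e\notin A$ can only decrease as $A$ grows. We study the
problem of maximizing a nonnegative submodular function, which need not
be monotone, over the independent sets of a \emph{$p$-matchoid}. Such
constraints include intersections of $p$ matroids and $b$-matchings in
hypergraphs of rank $p$.

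We work in the model of Chekuri, Gupta and Quanrud \cite{CGQ15}. The
elements of $\N$ arrive once each, in an arbitrary order. The algorithm
has a value oracle for $f$ and a membership oracle for each matroid in
the constraint, and it knows a bound $k$ on the size of an independent
set. Space is the number of elements and numbers stored. The main
theorem of \cite{CGQ15} turns any offline algorithm with ratio
$\gamma_p$ into a randomized streaming algorithm that uses
$O(k\log k/\eps^2)$ space and returns an independent set $\hat S$ with
\[
  (1-\eps)\,\OPT\le\Bigl(4p+\frac1{\gamma_p}\Bigr)\E\bigl[f(\hat S)\bigr].
\]

\begin{table}[t]
  \centering\small
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|l|c|c|c|}
    \hline
    source & $\OPT/\E[f(\hat S)]$ & space & pass over the stream\\
    \hline
    \cite{CGQ15}, main theorem & $(4p+1/\gamma_p)/(1-\eps)$ & $O(k\log k/\eps^2)$ & randomized\\
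    \cite{CGQ15} & $(8p+1/\gamma_p)/(1-\eps)$ & $O(k\log k/\eps)$ & deterministic\\
    \cite{FKK18} & $2p+2\sqrt{p(p+1)}+1$ & $O(k)$ & randomized\\
    \hline
    Theorem~\ref{thm:main} & $(4p+1/\gamma_p)/(1-\eps)$ & $O(k/\eps)$ & deterministic\\
    Theorem~\ref{thm:nooffline} & $4p+1+1/(4p-1)$ & $O(pk)$ & deterministic\\
    \hline
  \end{tabular}
  \caption{Single-pass bounds for nonnegative submodular functions
    under a $p$-matchoid constraint. Bounds that involve $\gamma_p$
    call an offline algorithm after the stream ends.}
  \label{tab:results}
\end{table}

\paragraph{Our results.}
We prove this inequality for all $p$, $\eps$ and $\gamma_p$, with a
deterministic pass and $O(k/\eps)$ space (Theorem~\ref{thm:main}). The
proof assumes only textbook facts about circuits and rank. As a
by-product, the same algorithm with no offline step is within a factor
$4p+1+1/(4p-1)$ of the optimum (Theorem~\ref{thm:nooffline}).
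Table~\ref{tab:results} compares the bounds. We do not revisit the
separate bound in \cite{CGQ15} for a cardinality constraint.

\paragraph{A brief overview of techniques.}
The proof in \cite{CGQ15} has four parts. An exchange lemma is proved
by building an acyclic graph for each matroid, eliminating its internal
vertices, and applying Hall's theorem. Element values that change over
time, together with an additive threshold, limit the number of
exchanges. A random buffer and a sampling lemma from \cite{BFNS14}
handle non-monotonicity. Finally, $O(\log k)$ parallel runs guess the
threshold.

Two observations replace these parts. The first is that the exchange
lemma is a rank count: an element that is expensive to insert is
spanned by heavy elements that came before it, so it adds nothing to
their rank (Lemma~\ref{lem:exchange}). The second concerns the
\emph{surplus} of an element, the amount by which it passes the usual
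exchange test. We keep several disjoint solutions and give each element
to the one where its surplus is largest. The analysis of a solution
then loses the surplus of the optimum, but gains the surplus of the
elements that the solution took (Lemma~\ref{lem:union}). If the
elements of largest surplus are left to the offline algorithm, the
gains cover the losses. So there is no need to limit the number of
exchanges, and no threshold to guess.

\paragraph{Related work.}
The rule by which each of our solutions exchanges elements is not new.
It is the rule of Chakrabarti and Kale \cite{CK15}, who built on
Badanidiyuru \cite{Bad11}, with exchange candidates for matchoids
chosen as in \cite{CGQ15}.

The simplest earlier treatment of the non-monotone problem that we know
is by Feldman, Karbasi and Kazemi \cite{FKK18}, who subsample the
stream. Their ratio is $4p+2-o(1)$ and exceeds $4p+1$, so it does not
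give the theorem above when $\gamma_p$ is close to $1$. Their analysis
keeps the changing values and the sampling lemma, and needs a stronger
form of the graph lemma. We owe to them the idea that optimal elements
taken by the algorithm leave slack in the exchange argument. The later
analyses in \cite{HTW20,HKFK20} rely on the exchange lemma of
\cite{CGQ15}. For a single matroid, the fractional algorithm of
\cite{FLN22} has a better ratio than Theorem~\ref{thm:nooffline}.

The use of disjoint solutions and an offline step goes back to Gupta et
al.\ \cite{GRST10}. It appears for streams in \cite{CGQ15}, in Haba et
al.\ \cite{HKFK20} and in Alaluf et al.\ \cite{AEF20}, in each case
together with thresholds. Giving an element to the best of several
disjoint solutions is the idea of the twin and simultaneous greedy
algorithms \cite{HCCW20,FHK23}; see also \cite{CK21}. Garg, Jordan and
Svensson \cite{GJS21} integrate matroid rank over weight levels to
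analyze a local ratio algorithm, and our proof of
Lemma~\ref{lem:exchange} applies that device to the exchange rule. The
surplus resembles the gain in local ratio algorithms
\cite{PS17,GJS21}. To our knowledge, its use for choosing both the
solution and the buffer, and the resulting cancellation, are new.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:auction}
gives the algorithm and proves the main theorem.
Section~\ref{sec:nooffline}, which the main theorem does not need,
removes the offline step.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.}
We use two standard facts \cite{Sch03}. First, if $I$ is independent in
a matroid and $I+e$ is not, then $I+e$ contains a unique circuit $X$.
It contains $e$, and deleting any element of $X$ from $I+e$ restores
independence. Second, adding an element $e$ to a set raises its rank by
at most one, and does not raise it if the set contains $X-e$ for a
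circuit $X$ through $e$.

\paragraph{Matchoids.}
Let $\M_\ell=(\N_\ell,\I_\ell)$, $\ell=1,\dots,q$, be matroids such
that each element of $\N=\bigcup_\ell\N_\ell$ lies in at most $p$ of
the sets $\N_\ell$. They define the \emph{$p$-matchoid} $(\N,\I)$,
where $S\in\I$ if $S\cap\N_\ell\in\I_\ell$ for every $\ell$. Its
\emph{rank} $k$ is the largest size of a set in $\I$. An element with
$\{e\}\notin\I$ can be skipped on arrival, so we assume there are none.

\paragraph{Maximizing submodular functions under a $p$-matchoid constraint.}
Throughout, $f:2^{\N}\to\mathbb{R}_{\ge0}$ is submodular, and
$T^*\in\I$ attains $\OPT=\max_{T\in\I}f(T)$. Given $B\subseteq\N$, the
algorithm \Offline{} returns an independent set $S'\subseteq B$ with
$\E[f(S')]\ge\gamma_p f(T)$ for every independent $T\subseteq B$. As in
\cite{CGQ15}, it is a black box, and we count only its input towards
the space. We will use the following well-known inequality.

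\begin{lemma}\label{lem:disjoint}
  If $U_1,\dots,U_m\subseteq\N$ are disjoint and $T\subseteq\N$, then
  $\sum_i f(U_i\cup T)\ge(m-1)f(T)$.
\end{lemma}
\begin{proof}
  The function $g(A)=f(A\cup T)-f(T)$ is submodular and
  $g(\emptyset)=0$, so it is subadditive on disjoint sets. Hence
  $\sum_i g(U_i)\ge g(\bigcup_i U_i)\ge -f(T)$.
\end{proof}

\section{Streaming Auction}\label{sec:auction}

The algorithm keeps $m$ solutions $S_1,\dots,S_m$ and a buffer $B$.
When an element $e$ arrives, each solution $S_i$ assigns it a
\emph{weight} $w_i(e)=f_{S_i}(e)$, which is never revised, and a
\emph{price} $\pi_i(e)=\sum_\ell\pi_{i,\ell}(e)$, defined as follows.
If $(S_i+e)\cap\N_\ell\in\I_\ell$, then $\pi_{i,\ell}(e)=0$. Otherwise
this set contains a unique circuit $X$ of $\M_\ell$. We choose
$c\in X-e$ with the least weight $w_i(c)$ and set
$\pi_{i,\ell}(e)=w_i(c)$. Let $C_i(e)$ be the set of elements chosen in
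this way, over all $\ell$. The solution bids $w_i(e)-2\pi_i(e)$, and
the highest bid wins $e$ if it is positive. Ties are broken
arbitrarily.

\begin{framed}
\vspace{-1.5ex}
\begin{tabbing}
  \quad\=\qquad\=\qquad\=\kill
  \Auction$(m)$\\
  \>$S_1,\dots,S_m,B\gets\emptyset$\\
  \>for each element $e$ of the stream\\
  \>\>$i\gets$ an index maximizing $w_i(e)-2\pi_i(e)$\\
  \>\>$\sigma(e)\gets\max\{0,\ w_i(e)-2\pi_i(e)\}$ \qquad // the \emph{surplus} of $e$\\
  \>\>if $\sigma(e)>0$ then $S_i\gets(S_i\setminus C_i(e))+e$\\
  \>\>$B\gets B+e$\\
  \>\>if $|B|>mk$ then delete from $B$ an element of least surplus\\
  \>$S'\gets\Offline(B)$\\
  \>return the set $\hat S\in\{S_1,\dots,S_m,S'\}$ of largest value
\end{tabbing}
\vspace{-2ex}
\end{framed}

Each $S_i$ stays independent, because $C_i(e)$ meets every circuit that
$e$ creates. We store the weights of the elements in the solutions and
the surpluses of the elements in $B$, so the space is $O(mk)$. Each
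arrival takes $O(m)$ value queries and $O(pmk)$ membership queries.

\paragraph{Outline of the analysis.}
We first study one solution, and let $U$ be the set of all elements it
ever takes. Section~\ref{sec:value} bounds the weight of $U$ by the
final value of the solution. Section~\ref{sec:union} bounds prices by
weights, and deduces a bound on $f(U\cup T)$ for every $T\in\I$.
Section~\ref{sec:overall} adds up these bounds over the $m$ solutions
to prove the following.

\begin{theorem}\label{thm:main}
  Let $(\N,\I)$ be a $p$-matchoid of rank $k$, let $f$ be a nonnegative
  submodular function on $\N$, let \Offline{} have ratio $\gamma_p$,
  and let $0<\eps<1$. Then \Auction$(\lceil1/\eps\rceil)$ makes one
  pass, uses $O(k/\eps)$ space, and returns $\hat S\in\I$ with
  \[
    (1-\eps)\,\OPT\le\Bigl(4p+\frac1{\gamma_p}\Bigr)\E\bigl[f(\hat S)\bigr].
  \]
  The expectation is over the randomness of \Offline{} only.
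\end{theorem}

\paragraph{Some notation for the analysis.}
\begin{itemize}
\item $\tS_i$ is the final state of $S_i$, and $U_i$ is the set of
  elements ever added to $S_i$. The sets $U_1,\dots,U_m$ partition the
  elements of positive surplus.
\item Weights, prices and surpluses are defined for all elements of
  $\N$. We extend them to sets by summation.
\item $A_{<e}$ is the set of elements of $A$ that arrive before $e$, so
  that $f(A)-f(\emptyset)=\sum_{e\in A}f_{A_{<e}}(e)$.
\item In Sections~\ref{sec:value} and~\ref{sec:union} we fix $i$ and
  write $\tS,U,C,w,\pi,\pi_\ell$ for
  $\tS_i,U_i,C_i,w_i,\pi_i,\pi_{i,\ell}$.
\end{itemize}

\subsection{Relating $w(U)$ to $f(\tS)$}\label{sec:value}

No bid exceeds the surplus, and a winning bid equals it. Thus
\begin{equation}\label{eq:bid}
  w(e)\le2\pi(e)+\sigma(e)\quad\text{for all $e\in\N$, with equality if $e\in U$.}
\end{equation}
Each $\pi_\ell(e)$ is zero or the weight of an earlier element of $U$.
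By induction along the stream, all prices are nonnegative and all
weights in $U$ are positive. In particular, $w(u)\ge\pi_\ell(u)$ and
$w(u)\ge\sigma(u)$ for $u\in U$.

An element can enter the solution only when it arrives. So the solution
that $e$ meets contains $\tS_{<e}$ and is contained in $U_{<e}$, and
submodularity gives
\begin{equation}\label{eq:sandwich}
  f_{U_{<e}}(e)\le w(e)\le f_{\tS_{<e}}(e)\quad\text{for all $e\in\N$.}
\end{equation}

\begin{lemma}\label{lem:value}
  $w(U)+\sigma(U)\le2\bigl(f(\tS)-f(\emptyset)\bigr)$.
\end{lemma}
\begin{proof}
  Taking $u$ adds weight $w(u)$ to the solution and removes weight
  $w(C(u))\le\pi(u)$. By \eqref{eq:sandwich} and then \eqref{eq:bid},
  \[
    f(\tS)-f(\emptyset)\ge w(\tS)\ge w(U)-\pi(U)=\tfrac12\bigl(w(U)+\sigma(U)\bigr).
    \qedhere
  \]
\end{proof}

\subsection{Upper bounding $f(U\cup T)$}\label{sec:union}

The next lemma is the only step of the analysis that uses the matroid
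structure.

\begin{lemma}\label{lem:exchange}
  For every $T\in\I$, we have $\pi(U\cup T)\le p\cdot w(U\setminus T)$.
\end{lemma}
\begin{proof}
  Fix a matroid $\M_\ell$ and a level $\theta\ge0$. Consider the
  following subsets of $\N_\ell$:
  \[
    P=\{e\in U\cup T:\pi_\ell(e)>\theta\},\qquad
    H=\{u\in U\cap\N_\ell:w(u)>\theta\},\qquad Z=P\cup H.
  \]
  On arrival, each $e\in P$ closed a circuit of $\M_\ell$ whose other
  elements are earlier members of $U$ of weight at least
  $\pi_\ell(e)>\theta$. These all lie in $H$. So if we build $Z$ in
  stream order, no element of $P$ raises the rank. Since $Z\cap T$ is
  independent in $\M_\ell$,
  \[
    |Z\cap T|\le\operatorname{rank}_\ell(Z)\le|Z|-|P|,
  \]
  and hence $|P|\le|Z\setminus T|$. Moreover
  $Z\setminus T=H\setminus T$, because any $u\in P\setminus T$ lies in
  $U$ and has $w(u)\ge\pi_\ell(u)>\theta$. Integrating
  $|P|\le|H\setminus T|$ over $\theta\ge0$ gives
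  \[
    \pi_\ell(U\cup T)\le w\bigl((U\setminus T)\cap\N_\ell\bigr).
  \]
  Now sum over $\ell$. Each element of $U$ has positive weight and lies
  in at most $p$ of the sets $\N_\ell$.
\end{proof}

\begin{lemma}\label{lem:union}
  For every $T\in\I$, we have
  \[
    f(U\cup T)\le4p\,f(\tS)+\sigma(T)-\sigma(U)-(4p-1)\,\sigma(U\cap T).
  \]
\end{lemma}
\begin{proof}
  For $e\in U\cup T$, the marginal value of $e$ with respect to
  $(U\cup T)_{<e}$ is at most $f_{U_{<e}}(e)$. Therefore
  \begin{align*}
    f(U\cup T)-f(\emptyset)
    &\le w(U\cup T) &&\text{by \eqref{eq:sandwich},}\\
    &\le2\pi(U\cup T)+\sigma(U\cup T) &&\text{by \eqref{eq:bid},}\\
    &\le2p\,w(U\setminus T)+\sigma(U\cup T) &&\text{by Lemma~\ref{lem:exchange}.}
  \end{align*}
  By Lemma~\ref{lem:value}, and since $w\ge\sigma$ on $U\cap T$,
  \[
    w(U\setminus T)\le2\bigl(f(\tS)-f(\emptyset)\bigr)-\sigma(U)-\sigma(U\cap T).
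  \]
  Substituting this and
  $\sigma(U\cup T)=\sigma(U)+\sigma(T)-\sigma(U\cap T)$, and using
  $f(\emptyset)\ge0$, we get
  \[
    f(U\cup T)\le4p\,f(\tS)+\sigma(T)-(2p-1)\,\sigma(U)-(2p+1)\,\sigma(U\cap T).
  \]
  The lemma follows because $(2p-2)\,\sigma(U)\ge(2p-2)\,\sigma(U\cap T)$.
\end{proof}

\subsection{Overall analysis}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Sum Lemma~\ref{lem:union} over the $m$ solutions, and apply
  Lemma~\ref{lem:disjoint} to the left side. The sets $U_i$ partition
  the elements of positive surplus, so for every $T\in\I$,
  \begin{equation}\label{eq:sum}
    (m-1)f(T)\le4pm\,\max_i f(\tS_i)+(m+1-4p)\,\sigma(T)-\sigma(\N).
  \end{equation}
  Let $B$ be the final buffer, and take $T=T^*\setminus B$. If $T$ is
  nonempty, then $B$ consists of $mk$ elements, each with at least the
  surplus of any element of $T$. Since $|T|\le k$, we have in all cases
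  \[
    m\,\sigma(T)\le\sigma(B)\le\sigma(\N).
  \]
  Hence the surplus terms in \eqref{eq:sum} add up to at most zero. The
  rest of $T^*$ is available to \Offline{}, so
  $f(T^*\cap B)\le\E[f(S')]/\gamma_p$. For $m\ge2$, submodularity and
  nonnegativity now give
  \begin{equation}\label{eq:final}
    \OPT\le f(T^*\setminus B)+f(T^*\cap B)
    \le\Bigl(\frac{m}{m-1}\cdot4p+\frac1{\gamma_p}\Bigr)\E\bigl[f(\hat S)\bigr].
  \end{equation}
  With $m=\lceil1/\eps\rceil$, multiplying by $1-\eps\le(m-1)/m$ proves
  the theorem.
\end{proof}

\begin{remark}
  For $m=2$, \eqref{eq:final} gives the ratio $8p+1/\gamma_p$ of the
  deterministic algorithm in \cite{CGQ15}, in $O(k)$ space. For $m=1$
  we have $\sigma(T)\le\sigma(\N)=\sigma(U)$, so Lemma~\ref{lem:union}
  gives the known ratio $4p$ for monotone functions \cite{CK15,CGQ15}.
\end{remark}

\section{A Deterministic Algorithm without Post-Processing}\label{sec:nooffline}

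When $m=4p$, the surplus terms in \eqref{eq:sum} cancel without help
from the buffer.

\begin{theorem}\label{thm:nooffline}
  Let $(\N,\I)$ be a $p$-matchoid of rank $k$, and let $f$ be a
  nonnegative submodular function on $\N$. Run \Auction$(4p)$ without
  $B$ and without \Offline{}. This deterministic algorithm uses $O(pk)$
  space and returns $\hat S\in\I$ with
  \[
    \OPT\le\frac{16p^2}{4p-1}\,f(\hat S)=\Bigl(4p+1+\frac1{4p-1}\Bigr)f(\hat S).
  \]
\end{theorem}
\begin{proof}
  The buffer has no effect on the solutions $S_i$, so \eqref{eq:sum}
  still holds. Take $m=4p$ and $T=T^*$, and use
  $\sigma(T^*)\le\sigma(\N)$.
\end{proof}

This ratio is smaller than that of \cite{FKK18} for every $p$, at the
cost of a factor $O(p)$ in space. It is at most $4p+1/\gamma_p$
whenever $\gamma_p\le1-1/(4p)$.

\end{document}
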